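\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1 \rVert^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds on alternating surgery slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nontrivial knot of genus $g$ on which $p/q$-surgery is the double branched cover of an alternating link, and write $\Delta_K(t)=t^g-t^{g-1}+t^{g-m}-\dotsb$. We prove that $|p/q|$ differs from $m+2mg/(m-1)$ by at most $(m+1)/3$. For $m=2$ and $m=3$ this gives the bounds $4g+3$ of McCoy and $3g+4$ of Baker, Kegel and McCoy, and for every $m\geq 4$ it is stronger than both. The two ends of the range are attained when $m$ is a power of two, and are attained to leading order for all large $m$. The main step is to show that a changemaker lattice which is a graph lattice remains one when its largest coefficient is deleted.
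\end{abstract}

\maketitle

\section{Introduction}
A surgery $S^3_{p/q}(K)$ on a knot $K\subset S^3$ is called \emph{alternating} if it is the double cover of $S^3$ branched over an alternating link. Lens space surgeries are the basic examples. Motivated by a conjecture of Goda and Teragaito \cite{GT}, Rasmussen showed that a lens space surgery on a nontrivial knot of genus $g$ has slope at most $4g+3$ \cite{Ras}, and McCoy extended this to all alternating surgeries \cite[Theorem~1.1]{Mc}. The best bound to date is due to Baker, Kegel and McCoy, who proved that $|p/q|\leq 3g+4$ unless $K$ is a two-stranded torus knot \cite[Theorem~1.12]{BKM}.

We show that these are the first two members of an infinite sequence of bounds. A nontrivial knot with an alternating surgery is an $L$-space knot, so by \cite{OSlens,HW} its Alexander polynomial begins
\[\Delta_K(t)=t^g-t^{g-1}+t^{g-m}-\dotsb\]
for some integer $m=m(K)\geq 2$. We call $m$ the \emph{multiplicity} of $K$. For example, the torus knot $T_{m,n}$ with $m<n$ has multiplicity $m$.

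\begin{thm}\label{thm:main}
Let $K$ be a nontrivial knot of genus $g$ and multiplicity $m$. If $S^3_{p/q}(K)$ is an alternating surgery, then
\[\frac{2m}{m-1}\,g+\frac{2m-1}{3}\;\leq\; |p/q| \;\leq\; \frac{2m}{m-1}\,g+\frac{4m+1}{3}.\]
The same inequalities hold for the floor and the ceiling of $|p/q|$.
\end{thm}

For $T_{m,n}$ the midpoint of this range is the reducible slope $mn$. The upper bound is the substantial half of the theorem. The lower bound is a variation on an inequality of Greene \cite[Theorem~1.1]{Gcab}. Neither can be improved in the following sense.

\begin{thm}\label{thm:sharp}
Consider either of the two inequalities in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Equality can hold only if $m$ is a power of two. For each such $m$ it holds for knots of arbitrarily large genus.
\item Given $\epsilon>0$, for every sufficiently large $m$ there is a knot of multiplicity $m$ with an alternating surgery slope within $\epsilon m$ of equality.
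\end{enumerate}
\end{thm}

When $m=2$ the upper bound reads $4g+3$, and in this case $K$ is a two-stranded torus knot \cite[Theorem~1.14]{BKM}; see also \cite{Tange} for lens space surgeries. When $m=3$ it rounds down to $3g+4$. In all other cases it is strictly smaller than $3g+4$, and the next bound in terms of the genus alone is the following.

\begin{cor}\label{cor:next}
If $m(K)\geq 4$, then every alternating surgery slope of $K$ satisfies $|p/q|\leq (8g+17)/3$. Equality holds for infinitely many knots.
\end{cor}

We can also list all possible growth rates of the slope.

\begin{cor}\label{cor:limits}
Let $K_i$ be knots with $g(K_i)\to\infty$ and alternating surgery slopes $r_i$. If $|r_i|/g(K_i)$ converges, then its limit is either $2$ or one of the numbers
\[4,\ 3,\ \tfrac83,\ \tfrac52,\ \tfrac{12}5,\ \dotsc,\ \tfrac{2m}{m-1},\ \dotsc.\]
All of these limits occur.
\end{cor}

As in \cite{Mc,BKM}, the proofs rest on the changemaker theorem of Greene \cite{Gcab} and Gibbons \cite{Gib}. An alternating surgery determines a changemaker vector $\sigma$ whose orthogonal complement is the lattice of a graph, and $m$ is the largest coefficient of $\sigma$. The earlier bounds come from restricting the small coefficients of $\sigma$. Our new ingredient controls the largest one, and so makes it possible to argue by induction. The terminology is recalled in Section~\ref{sec:lattices}.

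\begin{thm}\label{thm:edge}
Let $\sigma=(\sigma_1,\dotsc,\sigma_r)$ be a changemaker with $r\geq2$, and suppose that $\sigma^\perp\subset\Z^r$ is identified with the lattice of a graph $G$. Then there is an oriented edge $\eps$ of $G$ such that, for every $y\in\sigma^\perp$, the difference of $y$ across $\eps$ equals the last coordinate $y_r$. In particular, $(\sigma_1,\dotsc,\sigma_{r-1})^\perp$ is the lattice of the contraction $G/\eps$.
\end{thm}

The graph $G$ need not be planar. Theorem~\ref{thm:edge} is proved in Section~\ref{sec:largest}, the bounds in Section~\ref{sec:main}, and their sharpness in Section~\ref{sec:examples}.

\section{Changemaker lattices and graph lattices}\label{sec:lattices}
This section fixes notation and collects the known results that we use.

\subsection{Changemaker lattices}
Let $e_1,\dotsc,e_r$ be the standard basis of $\Z^r$, and write $e_A=\sum_{i\in A}e_i$. A \emph{changemaker} is a vector $\sigma\in\Z^r$ with
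\[1=\sigma_1\leq\dotsb\leq\sigma_r\quad\text{and}\quad \sigma_k\leq 1+\sigma_1+\dotsb+\sigma_{k-1}\ \text{ for all }k.\]
By a result of Brown \cite{Brown}, a nondecreasing sequence of positive integers is a changemaker if and only if every integer from $0$ to $\sum\sigma_i$ equals $\sigma\cdot e_A$ for some $A$. Consequently, if we insert into a changemaker a positive integer which is at most $1+\sum\sigma_i$ and reorder, we get another changemaker.

We write $L(\sigma)=\sigma^\perp\subset\Z^r$. Since no $\sigma_i$ vanishes, this lattice has no vector of norm one.

\subsection{Graph lattices}
Let $G$ be a finite connected graph, possibly with loops and multiple edges. Let $\Lambda(G)$ be the group of integer-valued functions on its vertices modulo the constant functions. An edge $\eps$ oriented from $u$ to $v$ defines a linear functional
\[\varphi_\eps(y)=y(v)-y(u),\]
the \emph{difference across $\eps$}. The \emph{lattice of $G$} is $\Lambda(G)$ with the pairing
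\[y\cdot z=\sum_\eps\varphi_\eps(y)\varphi_\eps(z).\]
A lattice is of this form exactly when it has an obtuse superbase in the sense of \cite{Mc}. The kernel of $\varphi_\eps$ is $\Lambda(G/\eps)$. We call a changemaker $\sigma$ \emph{graphic} if $L(\sigma)\cong\Lambda(G)$ for some $G$.

The next lemma is standard; compare \cite{BHN}.

\begin{lem}\label{lem:short}
Suppose that $y\in\Lambda(G)$ satisfies $z\cdot(y-z)\leq0$ for all $z\in\Lambda(G)$. Then $|\varphi_\eps(y)|\leq1$ for every edge $\eps$. In particular, this holds if $\Lambda(G)=L(\sigma)$ and all coordinates of $y$ lie in $\{-1,0,1\}$.
\end{lem}
\begin{proof}
Suppose that $u$ and $v$ are adjacent and $y(v)\geq y(u)+2$. Let $z$ be the indicator function of $U=\{x : y(x)\geq y(v)\}$. Then $z\cdot(y-z)$ is the sum of $y(x)-y(x')-1$ over the edges joining some $x\in U$ to some $x'\notin U$. Each term is nonnegative and one is positive, which is a contradiction. For the last statement, note that $z_i(y_i-z_i)\leq0$ whenever $z_i\in\Z$ and $|y_i|\leq 1$.
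\end{proof}

\subsection{The changemaker of an alternating surgery}
For an $L$-space knot with $\Delta_K(t)=\sum a_it^i$, let $V_i=\sum_{j\geq1}ja_{i+j}$ for $i\geq0$. These torsion coefficients satisfy $V_i-V_{i+1}\in\{0,1\}$, and $V_i=0$ if and only if $i\geq g$. We say that a changemaker $\sigma\in\Z^r$ with $\norm{\sigma}=n$ \emph{belongs to} $K$ if
\[8V_i=\min\{\norm{c}-r \;:\; c\in(2\Z+1)^r,\ c\cdot\sigma\equiv n+2i \bmod 2n\}\]
for $0\leq i\leq n/2$.

A negative-definite $4$-manifold is \emph{sharp} if every spin$^c$ structure on its boundary has an extension attaining equality in the inequality $c_1^2+b_2\leq 4d$. Ozsv\'ath and Szab\'o showed that the double branched cover of a non-split alternating link is an $L$-space, and that it bounds a simply connected sharp manifold whose form is the negative of the lattice of the white graph \cite{OSdbc}. We will also need the following.

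\begin{thm}[Greene {\cite[Lemma~2.5 and Theorem~3.3]{Gcab}}]\label{thm:greene}
Suppose that $n>0$ and that $S^3_n(K)$ is an $L$-space bounding a simply connected sharp manifold $X$. Glue $X$ to the trace of the surgery, and identify the intersection lattice of the result with $-\Z^r$. If the generator of the second homology of the trace has no zero coordinates, then up to signs and order its coordinates form a changemaker belonging to $K$.
\end{thm}

\begin{lem}\label{lem:gm}
If $\sigma$ belongs to the $L$-space knot $K$, then $2g(K)=\sum\sigma_i(\sigma_i-1)$. If $K$ is nontrivial, then $\sigma_r=m(K)$.
\end{lem}
\begin{proof}
The genus formula is \cite[Proposition~3.1]{Gcab}. It shows that $\sigma_r\geq2$ when $K$ is nontrivial.

If $V_0\geq2$, then exactly $\sigma_r$ of the $V_i$ are equal to $1$, by \cite[Lemma~2.10 and Remark~2.11]{Mc}. Thus $V_i=1$ for $g-\sigma_r\leq i<g$, and $V_{g-\sigma_r-1}=2$. Since $a_i=V_{i-1}-2V_i+V_{i+1}$ for $i\geq1$, the first nonzero term of $\Delta_K$ after $t^g-t^{g-1}$ is $t^{g-\sigma_r}$.

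If $V_0=1$, then by \cite[Lemma~2.12]{Mc} the coefficients of $\sigma$ exceeding $1$ are $(2)$, $(2,2)$ or $(3)$. Here $\Delta_K$ is the polynomial of $T_{2,3}$, $T_{2,5}$ or $T_{3,4}$ respectively, and again $m=\sigma_r$.
\end{proof}

\begin{prop}\label{prop:input}
Let $K$ be a nontrivial knot with an alternating surgery of slope $p/q>0$, and let $n$ be the floor or the ceiling of $p/q$. Then there is a graphic changemaker $\sigma$ with
\[\norm{\sigma}=n,\qquad \sum\sigma_i(\sigma_i-1)=2g(K),\qquad \sigma_r=m(K).\]
\end{prop}
\begin{proof}
By the theorem of Greene and Gibbons, in the form given in \cite[Theorem~2.7 and Section~4.3]{Mc}, the white lattice of a reduced alternating diagram of the branching set is a $p/q$-changemaker lattice. Its first defining vector is, after reordering, a changemaker $\sigma$ of norm $\lceil p/q\rceil$ belonging to $K$. If $q=1$, then the white lattice is $L(\sigma)$. If $q>1$, then \cite[Proposition~4.2]{Mc} says that both $\sigma$ and the vector obtained from it by deleting a coefficient $1$ are graphic changemakers. Deleting a $1$ changes neither $\sum\sigma_i(\sigma_i-1)$ nor the largest coefficient, so the result follows from Lemma~\ref{lem:gm}.
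\end{proof}

\section{The largest coefficients}\label{sec:largest}
Throughout this section $\sigma$ is a graphic changemaker with $r\geq2$, and we identify $L=L(\sigma)$ with $\Lambda(G)$.

\subsection{Finding an edge}
The Voronoi and Delaunay cells of a graph lattice are known to be described by acyclic orientations; see \cite{BHN,Amini,Gmut}. Our idea is to exhibit a Delaunay cell of $L$ which has a facet in the hyperplane $y_r=0$. The proof below does not rely on this theory.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
For $y\in L$ define
\[h(y)=y_1(y_1+3)+\sum_{i=2}^r y_i(y_i+1),\]
and let $Z=\{y\in L: h(y)=0\}$. Note that $0\in Z$, and that $h(y)-\norm{y}$ is linear in $y$.

\smallskip\noindent\textbf{Claim 1.} \emph{We have $h\geq0$ on $L$, and $y_r\geq0$ for all $y\in Z$.}

The term $y_1(y_1+3)$ equals $-2$ if $y_1\in\{-1,-2\}$ and is nonnegative otherwise. Each other term vanishes if $y_i\in\{0,-1\}$ and is at least $2$ otherwise. Suppose that $y\neq0$ and $h(y)\leq0$. As $\sigma\cdot y=0$, some coordinate $y_k$ is positive. This forces $k\geq2$, $y_k=1$, $y_1\in\{-1,-2\}$ and $y_i\in\{0,-1\}$ for all other $i$. Hence $h(y)=0$. Moreover $\sigma_k=\sum_{i\neq k}|y_i|\sigma_i$, so $y_r=-1$ would give $\sigma_k\geq\sigma_r+1$. This is impossible, since $\sigma_r$ is the largest coefficient.

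\smallskip
For $2\leq k\leq r$, choose $A_k\subseteq\{1,\dotsc,k-1\}$ with $\sigma\cdot e_{A_k}=\sigma_k-1$, and put
\[v_k=e_k-e_1-e_{A_k}.\]
These vectors are a variant of Greene's standard basis \cite{Glens}. They lie in $Z$. They form a basis of $L$, because subtracting multiples of $v_r,\dotsc,v_2$ in turn reduces any vector of $L$ to a multiple of $e_1$, and hence to zero.

\smallskip\noindent\textbf{Claim 2.} \emph{The edges of $G$ can be oriented so that}
\[Z=\{y\in L:\varphi_\eps(y)\in\{0,1\}\text{ for all }\eps\}.\]

For $y,y'\in Z$ and $z\in L$, Claim~1 gives
\[0\leq h(y-z)+h(y'+z)=-2\,z\cdot(y-y'-z).\]
By Lemma~\ref{lem:short}, $|\varphi_\eps(y)-\varphi_\eps(y')|\leq1$ for every edge $\eps$. Since $0\in Z$, we can orient each edge so that $\varphi_\eps(Z)\subseteq\{0,1\}$. The two functions
\[h(y)\quad\text{and}\quad\sum_\eps\varphi_\eps(y)\big(\varphi_\eps(y)-1\big)\]
then vanish on the basis $v_2,\dotsc,v_r$. Both have quadratic part $\norm{y}$, so their difference is linear, and therefore zero. The claim follows.

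\smallskip
Now suppose that $y\in L$ satisfies $\varphi_\eps(y)\geq0$ for all $\eps$. Regard $y$ as a function on the vertices with minimum $0$. It is the sum of the indicator functions of the sets $\{y\geq j\}$ for $j\geq1$, and each of these lies in $Z$ by Claim~2. So $y_r\geq0$ by Claim~1. Thus $y_r$ is nonnegative on the rational cone in $L\otimes\mathbb{R}$ defined by the inequalities $\varphi_\eps\geq0$. By Farkas' lemma there are constants $c_\eps\geq0$ with
\[y_r=\sum_\eps c_\eps\varphi_\eps(y)\quad\text{for all }y\in L.\]
Taking $y=v_r$, we find an edge $\eps$ with $c_\eps>0$ and $\varphi_\eps(v_r)=1$. Taking $y=v_k$ with $k<r$, the left side is zero and every term on the right is nonnegative, so $\varphi_\eps(v_k)=0$. Hence $\varphi_\eps(y)=y_r$ on a basis, and so on all of $L$. Finally,
\[\Lambda(G/\eps)=\{y\in L:y_r=0\}=L(\sigma_1,\dotsc,\sigma_{r-1}).\qedhere\]
\end{proof}

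\subsection{The second largest coefficient}
We now write
\begin{equation}\label{eq:notation}
m=\sigma_r,\qquad a=\sigma_{r-1},\qquad T=\sigma_1+\dotsb+\sigma_{r-2}.
\end{equation}
Applying Theorem~\ref{thm:edge} twice gives an inequality, together with a way of modifying $\sigma$.

\begin{lem}\label{lem:second}
Suppose that $a<m$.
\begin{enumerate}
\item We have $T<a+m$.
\item If $T\geq m$, then replacing the coefficient $\sigma_{r-1}=a$ by $m-a$ and reordering produces a graphic changemaker $\sigma^\flat$.
\end{enumerate}
\end{lem}
\begin{proof}
There is nothing to prove if $T<m$, so assume that $T\geq m$. In particular $r\geq3$. Let $\eps$ be an edge with $\varphi_\eps(y)=y_r$. Theorem~\ref{thm:edge} applied to $G/\eps$ gives a second edge $\eps'$ such that $\varphi_{\eps'}(y)=y_{r-1}$ whenever $y_r=0$. Since $y_r$ maps $L$ onto $\Z$, there is an integer $\lambda$ with
\[\varphi_{\eps'}(y)=y_{r-1}+\lambda y_r\quad\text{for all }y\in L.\]
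Choose $A,B\subseteq\{1,\dotsc,r-2\}$ with $\sigma\cdot e_A=m$ and $\sigma\cdot e_B=m-a$. Applying Lemma~\ref{lem:short} to $e_r-e_A$ and $e_r-e_{r-1}-e_B$ gives $|\lambda|\leq1$ and $|\lambda-1|\leq1$. So $\lambda\in\{0,1\}$.

Suppose that $\lambda=0$, and let $y=me_{r-1}-ae_r\in L$. Then $\varphi_\eps(y)=-a$ and $\varphi_{\eps'}(y)=m$. As $\norm{y}=a^2+m^2$, the difference of $y$ across every other edge is zero. Differences sum to zero around a cycle and $0<a<m$, so $\eps$ lies on no cycle. The indicator function of one component of $G\setminus\eps$ then has norm one, which is impossible. Therefore $\lambda=1$.

If $T\geq a+m$, there is $C\subseteq\{1,\dotsc,r-2\}$ with $e_r+e_{r-1}-e_C\in L$. This vector has difference $2$ across $\eps'$, contradicting Lemma~\ref{lem:short}. This proves (1).

For (2), the vector $\sigma^\flat$ is a changemaker because it is obtained from $(\sigma_1,\dotsc,\sigma_{r-2})$ by inserting two positive integers, each at most $T$. Let $G^\flat$ be obtained from $G$ by deleting $\eps$ and adding an edge parallel to $\eps'$. Its quadratic form on $L$ is
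\[y_1^2+\dotsb+y_{r-1}^2+(y_{r-1}+y_r)^2.\]
This is positive definite, so $G^\flat$ is connected. The automorphism
\[y\mapsto(y_1,\dotsc,y_{r-2},\,-y_{r-1},\,y_{r-1}+y_r)\]
of $\Z^r$ carries $L$ onto $(\sigma_1,\dotsc,\sigma_{r-2},m-a,m)^\perp$ and carries this form to the standard one. Hence $\Lambda(G^\flat)\cong L(\sigma^\flat)$.
\end{proof}

\begin{rem}
The case $a=1$ of Lemma~\ref{lem:second}(1) is McCoy's bound on the number of coefficients equal to one \cite[Lemma~4.4]{Mc}. In general, apply the lemma to the shortest initial segment of $\sigma$ containing $m$. We find that the coefficients smaller than $m$ add up to at most $3m-3$. So for each $m$ there are only finitely many graphic changemakers, apart from repetition of the largest coefficient.
\end{rem}

\section{Alternating surgeries}\label{sec:main}

\subsection{An inequality for changemakers}
For a changemaker $\sigma$ with largest coefficient $m$, set
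\[\delta(\sigma)=\sum_{i=1}^r\sigma_i(m-\sigma_i)-m(m-1).\]
If $m\geq2$, $n=\norm{\sigma}$ and $2g=\sum\sigma_i(\sigma_i-1)$, then $\sum\sigma_i=n-2g$, and therefore
\begin{equation}\label{eq:slope}
n=\frac{2m}{m-1}\,g+m+\frac{\delta(\sigma)}{m-1}.
\end{equation}

\begin{prop}\label{prop:delta}
Every graphic changemaker with largest coefficient $m$ satisfies
\[|\delta(\sigma)|\leq\frac{m^2-1}{3},\]
and equality implies that $m$ is a power of two.
\end{prop}
\begin{proof}
We induct on $\sum\sigma_i$. If $r=1$, then $m=1$ and $\delta=0$. Otherwise we use the notation \eqref{eq:notation}. The vector $\sigma'=(\sigma_1,\dotsc,\sigma_{r-1})$ is graphic by Theorem~\ref{thm:edge}. If $a=m$, then $\delta(\sigma)=\delta(\sigma')$ and we are done. So suppose that $a<m$, and let $E=T+1-m$. Then
\[\delta(\sigma)-\delta(\sigma')=(m-a)(T+a)-(m-a)(m+a-1)=(m-a)E,\]
whereas
\[\frac{m^2-1}{3}-\frac{a^2-1}{3}=(m-a)\,\frac{m+a}{3}.\]
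Thus the inductive step succeeds whenever $3|E|\leq m+a$, with equality only if $m=2a$.

Suppose first that $E\leq0$. The changemaker inequalities $m\leq T+a+1$ and $a\leq T+1$ give $|E|\leq a$ and $|E|\leq m-a$. Hence $3|E|\leq 2a+(m-a)=m+a$, with equality only if $m=2a$.

Next suppose that $E>0$ and $m\geq2a$. Lemma~\ref{lem:second}(1) gives $E\leq a$. So again $3E\leq m+a$, with equality only if $m=2a$.

Finally suppose that $E>0$ and $m<2a$. Then $T\geq m$, so Lemma~\ref{lem:second}(2) provides the graphic changemaker $\sigma^\flat$. Its largest coefficient is still $m$, and its coefficient sum is smaller because $m-a<a$. The expression $x(m-x)$ takes the same value at $a$ and at $m-a$, so $\delta(\sigma^\flat)=\delta(\sigma)$. The inductive hypothesis for $\sigma^\flat$ completes the proof.
\end{proof}

\subsection{The main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The slope is not zero. Indeed, a non-split alternating link has nonzero determinant, and the double branched cover of a split link is reducible, whereas $S^3_0(K)$ is irreducible \cite{Gabai}. After mirroring we may assume that $p/q>0$.

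Let $n$ be the floor or the ceiling of $p/q$, and take $\sigma$ as in Proposition~\ref{prop:input}. By \eqref{eq:slope} and Proposition~\ref{prop:delta},
\[\Big|\,n-m-\frac{2m}{m-1}\,g\,\Big|\leq\frac{m+1}{3}.\]
These are the required inequalities for $n$. Since $p/q$ lies between its floor and its ceiling, they also hold for $p/q$.
\end{proof}

If $p/q$ attains one of the bounds, then so does its floor or its ceiling, and Proposition~\ref{prop:delta} shows that $m$ is a power of two. This is the first assertion of Theorem~\ref{thm:sharp}(1). Proposition~\ref{prop:input} also shows that
\begin{equation}\label{eq:gm}
2g\geq m(m-1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:next}]
The number $(8g+17)/3$ exceeds the upper bound of Theorem~\ref{thm:main} by
\[\frac{m-4}{3}\Big(\frac{2g}{m-1}-4\Big),\]
which is nonnegative for $m\geq4$ by \eqref{eq:gm}. The cases of equality are supplied by Section~\ref{sec:powers} with $m=4$.
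\end{proof}

For $m\geq4$ we have $g\geq6$ by \eqref{eq:gm}, so $(8g+17)/3<3g+4$, as stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Write $g_i=g(K_i)$ and $m_i=m(K_i)$. By Theorem~\ref{thm:main},
\[0\leq\frac{|r_i|}{g_i}-\frac{2m_i}{m_i-1}\leq\frac{4m_i+1}{3g_i},\]
and the right side tends to zero by \eqref{eq:gm}. So the limit lies in the closure of $\{2m/(m-1):m\geq2\}$. The lens space surgeries of slope $mn+1$ on $T_{m,n}$ \cite{Moser} realise the limit $2m/(m-1)$ as $n\to\infty$, and the limit $2$ when $n=m+1\to\infty$.
\end{proof}

\section{Examples and questions}\label{sec:examples}
It remains to construct the knots required for Theorem~\ref{thm:sharp}. They come from almost-alternating diagrams of the unknot, as in \cite[Section~5.1]{Mc}.

\subsection{Marked graphs}
A connected plane graph with a sign on each edge is the white graph of a link diagram. The Goeritz form of the diagram is $\sum_\eps\operatorname{sign}(\eps)\varphi_\eps^2$.

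\begin{defn}
A \emph{marked graph} is a connected signed plane graph with exactly one negative edge, which is not a loop, such that
\begin{enumerate}
\item the corresponding diagram represents the unknot, and
\item the Goeritz form is $x_1^2+\dotsb+x_r^2$ for some basis $x_1,\dotsc,x_r$ of the integral linear functionals, which we call \emph{coordinates}.
\end{enumerate}
The difference across the negative edge is a functional $s=\sum\sigma_ix_i$. We call $\sigma$, taken up to signs and order, the \emph{vector} of the marked graph.
\end{defn}

\begin{lem}\label{lem:realise}
Suppose that the vector $\sigma$ of a marked graph $\Gamma$ is a changemaker with $\sigma_r\geq2$, and let $n=\norm{\sigma}$. Then there is a knot $K$ with alternating surgery slopes $n$ and $n+1$ such that $2g(K)=\sum\sigma_i(\sigma_i-1)$ and $m(K)=\sigma_r$.
\end{lem}
\begin{proof}
Let $D$ be the diagram of $\Gamma$. Let $D_0$ and $D_1$ be the resolutions of the negative crossing which respectively contract and delete the negative edge. These are alternating diagrams. Their Goeritz lattices are $L(\sigma)$ and $(\Z^r,\sum x_i^2+s^2)$, of discriminants $n$ and $n+1$. The crossing arc lifts to a knot $K$ in the double branched cover of $D$, which is $S^3$. By the Montesinos trick \cite{Mont}, the double branched covers of $D_0$ and $D_1$ are surgeries on $K$ with consecutive integer slopes. After mirroring, these slopes are $n$ and $n+1$.

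Push the black surfaces of $D_0$ and $D$ into $B^4$, and let $X_0$ and $X$ be the double branched covers. They are simply connected. With suitable orientations their intersection lattices are $-L(\sigma)\subset-\Z^r$, by \cite{GL}. The manifold $X_0$ is sharp, because it has the same boundary and intersection form as the sharp manifold of \cite{OSdbc}. (For simply connected manifolds, the sum over all boundary spin$^c$ structures of the maximum of $c_1^2+b_2$ depends only on the form.)

The black surface of $D$ is that of $D_0$ with one band added. So $X$ is $X_0$ with one $2$-handle added, and the belt circle of this handle is $K$. Thus $X\cup B^4$ is the union of $X_0$ and the trace of $n$-surgery on $K$. The homology generator of the trace has norm $n$ and is orthogonal to $L(\sigma)$, so it is $\pm\sigma$. By Theorem~\ref{thm:greene}, $\sigma$ belongs to $K$, and Lemma~\ref{lem:gm} finishes the proof.
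\end{proof}

We build marked graphs using Tsukamoto's tongue and twirl moves \cite{Tsu}; see also \cite{McUnk}. Let the negative edge run from $w$ to $v$. Let $\eta$ be a positive edge from $u$ to $v$ which is next to the negative edge in the cyclic order at $v$. The \emph{move at $\eta$} is the following operation:
\begin{itemize}
\item delete $\eta$ and the negative edge, and add a positive edge $wu$;
\item add a new vertex $v'$, joined to $u$ and $v$ by positive edges and to $w$ by a negative edge.
\end{itemize}
This is a Reidemeister~II move, which adds two edges of opposite signs from $w$ to $u$, followed by a Reidemeister~III move, which replaces the resulting triangle by a star. So the diagram is still an unknot.

Put $s=y(v)-y(w)$, $t=y(v)-y(u)$ and $f=y(v')-y(v)-y(u)+y(w)$. The new negative edge has difference $2s-t+f$, and the two positive edges at $v'$ have differences $s+f$ and $s-t+f$. The edge $wu$ has difference $s-t$. The identity
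\[(s+f)^2+(s-t+f)^2+(s-t)^2-(2s-t+f)^2=t^2-s^2+f^2\]
shows that the Goeritz form increases by $f^2$. We therefore get a marked graph with one new coordinate $f$. The same move, with the same formulas, is available at the end $w$ if differences are measured away from $w$.

\subsection{Powers of two}\label{sec:powers}
Fix $k\geq1$. Join two vertices $w$ and $v$ by a positive edge $\eta_0$, a negative edge, and a path of $k$ positive edges. This is a marked graph. Its coordinates are the differences $x_1,\dotsc,x_k$ along the path, and both $\eta_0$ and the negative edge have difference $s_0=x_1+\dotsb+x_k$.

We use two kinds of \emph{doubling step}. Each begins with a Reidemeister~I move at the head of the negative edge, on the side away from $\eta_0$.
\begin{itemize}
\item Type $1$: add a positive loop and perform the move at it. Here $t=0$, so $s$ becomes $2s+f$.
\item Type $2$: add a positive edge leading to a new vertex, and perform the move at it. Here $t=-f'$ for a new coordinate $f'$, so $s$ becomes $2s+f+f'$.
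\end{itemize}
After either step, $\eta_0$ is still next to the negative edge at $w$. Let $s_j$ be the difference across the negative edge after $j\geq1$ steps of type $c\in\{1,2\}$. It is the sum of $2^js_0$ and a combination of new coordinates in which each of $1,2,\dotsc,2^{j-1}$ occurs $c$ times as a coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $m=2^j$. The vectors of the marked graphs just constructed are the changemakers
\[(1,2,4,\dotsc,\tfrac m2,\underbrace{m,\dotsc,m}_k)\quad\text{and}\quad(1,1,2,2,\dotsc,\tfrac m2,\tfrac m2,\underbrace{m,\dotsc,m}_k).\]
Since $\sum_{i<j}2^i(m-2^i)=m(m-1)-(m^2-1)/3$, they have
\[\delta=-\frac{m^2-1}{3}\quad\text{and}\quad\delta=\frac{(m-1)(m-2)}{3}\]
respectively. Apply Lemma~\ref{lem:realise} and \eqref{eq:slope}. In the first case the slope $n$ attains the lower bound of Theorem~\ref{thm:main}. In the second case the slope $n+1$ attains the upper bound. The genus tends to infinity with $k$.
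\end{proof}

The first of these vectors, with $k=1$, is also the extremal one for Greene's inequality in \cite{Gcab}.

\subsection{Arbitrary multiplicity}
To reach other values of $m$ we run the Euclidean algorithm. Say that a marked graph is in \emph{state} $(A,B)$ if one end of the negative edge is trivalent, and there is a coordinate $f$ such that the two positive edges there have differences $A+f$ and $B+f$ and the negative edge has difference $A+B+f$. Here $A$ and $B$ are combinations of the other coordinates. By the formulas above, the moves at these two positive edges lead to the states $(A+B+f,B)$ and $(A,A+B+f)$.

\begin{lem}\label{lem:euclid}
Let $\alpha$ and $\beta$ be coprime positive integers. Starting from state $(A,B)$, some sequence of moves gives a marked graph with
\[s=\alpha A+\beta B+\sum_i\rho_if_i,\]
where the $f_i$ are $f$ and the coordinates created by the moves, and the $\rho_i$ can be ordered to form a changemaker with sum $\alpha+\beta-1$.
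\end{lem}
\begin{proof}
If $\alpha=\beta=1$, no moves are needed. Otherwise we may assume that $\alpha<\beta$. Move to the state $(A+B+f,B)$ and apply the lemma inductively to $(\alpha,\beta-\alpha)$. This gives
\[s=\alpha A+\beta B+\alpha f+\sum\rho'_if'_i,\]
where $\rho'$ is a changemaker with sum $\beta-1\geq\alpha$. Inserting $\alpha$ into $\rho'$ gives $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Fix $j\geq2$. By the prime number theorem, for all large $m$ there is a prime $b$ with
\[\frac{m}{2^j}<b<\frac{m}{2^j-1}.\]
Let $\beta=2^jb-m$ and $\alpha=b-\beta$. These are positive integers with prime sum, so they are coprime.

Take $k=1$ in Section~\ref{sec:powers}, and perform $j$ doubling steps of type $c$. Then perform the move at $\eta_0$, at the end $w$. Here $t=x_1$, so the result is in state $(s_j,\,s_j-x_1)$. Lemma~\ref{lem:euclid} now gives a marked graph with
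\[s=b\,s_j-\beta x_1+\sum\rho_if_i.\]
Its vector $\sigma$ consists of a changemaker $\rho$ with sum $b-1$, then $c$ copies of each of $b,2b,\dotsc,2^{j-1}b$, and finally $2^jb-\beta=m$. Each of these later entries is at most one more than the sum of those before it, so $\sigma$ is a changemaker. Its largest coefficient is $m$.

The entries of $\rho$ contribute between $0$ and $bm$ to $\sum\sigma_i(m-\sigma_i)$. The other entries contribute
\[c\Big(mb(2^j-1)-\frac{b^2(4^j-1)}{3}\Big)=\frac{2c}{3}\,m^2+O(2^{-j}m^2),\]
where the implied constant is absolute. Hence
\[\frac{\delta(\sigma)}{m-1}=\Big(\frac{2c}{3}-1\Big)m+O(2^{-j}m).\]
By Lemma~\ref{lem:realise} and \eqref{eq:slope}, we obtain a knot of multiplicity $m$ with an alternating surgery slope within $O(2^{-j}m)$ of the lower bound if $c=1$, and of the upper bound if $c=2$. Choosing $j$ large in terms of $\epsilon$ completes the proof.
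\end{proof}

\subsection{Further questions}
For $m=3$ the rounded bounds $3g+2$ and $3g+4$ are attained by torus knots. For the other multiplicities which are not powers of two, we have determined the optimal bounds only to leading order in $m$.

\begin{ques}
What are the exact extreme values of $\delta(\sigma)$ over graphic changemakers with a given largest coefficient?
\end{ques}

Theorem~\ref{thm:main} applies to lens space surgeries, but our examples do not show that it is sharp for them.

\begin{ques}
For lens space surgeries, can the error term $(m+1)/3$ be replaced by $(m+1)/4$?
\end{ques}

Finally, Theorem~\ref{thm:edge} shows that the graph of any changemaker lattice which has one is built from a single vertex by splitting one vertex for each further coefficient. This may be of use for the integer realisation problem, which we leave open.

\begin{ques}
If $L(\sigma)$ is the lattice of a planar graph, must the double branched cover of the corresponding alternating link arise by integer surgery on a knot in $S^3$?
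\end{ques}

\end{document}
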